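\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal{K}}
\begin{document}
\title{Pair correlation function of a weakly coupled, arbitrarily inhomogeneous plasma to second order, with a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium pair correlation function of classical point electrons in three dimensions is determined through second order in the plasma parameter $\epsilon$ for an arbitrary bounded density profile. No closure of the hierarchy is assumed. The error in the logarithm of the pair distribution is proved to be at most a universal constant times $\epsilon^{3}\ln(1/\epsilon)$, for every profile, every vessel and every separation down to contact. The triplet distribution is obtained with the same accuracy. For a sinusoidal density the result is made explicit at all amplitudes and wavelengths, and the known weakly inhomogeneous formula is recovered with a bound on its error.
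\end{abstract}

\maketitle

The thermodynamics of a plasma beyond the mean field is governed by its pair correlation function. For a homogeneous plasma the leading term is that of Debye and H\"uckel. Abe \cite{abe} carried the free energy to the next order, and O'Neil and Rostoker \cite{onr} did the same for the pair and triplet correlations, in both cases by formal expansions. On the rigorous side, exponential screening at uniform activity was proved by Brydges and Federbush \cite{bf} and extended to jellium by Imbrie \cite{imb}. Kennedy \cite{ken} established the Debye-H\"uckel limit of charge symmetric systems, and their convergence to an ideal gas in the mean field when external charges are present. For the confined one component gas, Thoma \cite{tho} has bounded the density at high temperature, and partition function estimates are available in the mean field scaling \cite{dj,wz}. Recently Boursier and Lebl\'e \cite{bl} have proved Debye-H\"uckel asymptotics for the homogeneous one component plasma in two dimensions.

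For an inhomogeneous plasma, truncation of the Bogoliubov-Born-Green-Kirkwood-Yvon hierarchy gives a linear equation for the pair correlation \cite{cha,b16}. Bose \cite{b19} solved it for the density $n_0+B\cos(p\cdot x)$, to first order in $B$ and for wavelengths long compared with the Debye length. That solution also requires the correlation to be small, which excludes close pairs. In a later paper \cite{b23} he treated close pairs by postulating that the triplet function keeps its homogeneous form. In this article the restrictions on amplitude, wavelength, shape and separation are all removed, and the next order in the coupling is included. The results, Eqs.~(\ref{main}) and (\ref{triplet}), are derived from the Gibbs distribution with an error bound independent of the volume. We know of no earlier proof of such a bound.

We consider electrons at temperature $T$ in a bounded vessel $V\subset\mathbb{R}^3$, in the grand canonical ensemble. A configuration $x_1,\dots,x_N$ has the weight
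\begin{equation}
\frac{1}{N!}\prod_i\zeta(x_i)\,\exp\Big[-\sum_{i<j}v(x_i,x_j)\Big],\qquad
v(x,y)=\frac{A}{|x-y|},\qquad A=\frac{e^2}{k_BT}.
\label{gibbs}
\end{equation}
The local activity $\zeta\ge0$ is any bounded measurable function vanishing outside $V$. It contains the chemical potential and the potentials of the fixed, smeared ions and of any external field. The exact $k$-particle densities are $n^{(k)}$, with $n=n^{(1)}$. As in Ref.~\cite{b19}, the pair correlation $\chi_{12}$ is defined by $n^{(2)}(1,2)=n(1)n(2)(1+\chi_{12})$.

Let $n\le n_{\max}$, and put
\begin{equation}
\kappa^2=8\pi An_{\max},\qquad \epsilon=4\pi A\kappa,\qquad \eta=\sqrt{\epsilon},\qquad \ell=\ln(1/\epsilon).
\end{equation}
The only assumption is that the plasma parameter $\epsilon$ is below a universal constant $\epsilon_0$. All constants written as $C$ or implied by $O(\cdot)$ are universal too: they do not depend on $V$, on the profile or on any position. Lengths are measured in units of $1/\kappa$, so that $v=\epsilon/(4\pi|x-y|)$ and $n\le1/(2\epsilon)$.

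For a density $m$ of bounded support with $0\le m\le1/\epsilon$, let $a^m/\epsilon$ be the Green function of $-\nabla^2+\epsilon m$ that vanishes at infinity. It is symmetric and obeys
\begin{equation}
a^m(x,y)=v(x,y)-\int P^m(x,z)\,v(z,y)\,dz,\qquad P^m(x,z)=a^m(x,z)\,m(z).
\label{dh}
\end{equation}
For $m=n$ we write simply $a$ and $P$. Thus $-a$ is the exact solution of the linear equation of Refs.~\cite{b16,b19}. The maximum principle gives $e^{-|x-y|}v\le a^m\le v$. It also shows that $1-\int P^m(x,z)dz\ge0$, since this function is annihilated by $-\nabla^2+\epsilon m$ and tends to one at infinity. Hence
\begin{equation}
\int P^m(x,z)\,dz\le1,\qquad c(x,y)\equiv\int P^m(x,z)\,v(z,y)\,dz\le\frac{\epsilon}{4\pi}.
\label{ker}
\end{equation}
Moreover $P^m\le1/(4\pi|x-z|)$, and the average of $1/|x-z|$ over any sphere of radius $r$ is at most $1/r$. For every nonincreasing $\theta\ge0$, therefore,
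\begin{equation}
\int P^m(x,z)\,\theta(|z-y|)\,dz\le\theta(1)+\int_0^1\theta(r)\,r\,dr.
\label{rad}
\end{equation}

The derivation has two parts. We first show that the microscopic potential fluctuates only by an amount of order $\eta$, however large the vessel is. We then use this fact to solve an exact hierarchy for the response to test charges.

To begin, suppose that the activity has the Poisson-Boltzmann form
\begin{equation}
\zeta(x)=m(x)\exp\int v(x,z)\,m(z)\,dz\quad(x\in V),\qquad 0\le m\le1/\epsilon,
\label{pb}
\end{equation}
with $m=0$ outside $V$. It will be shown below that this is no restriction. The fluctuating potential is
\begin{equation}
u(x)=\sum_i v(x,x_i)-\int v(x,z)\,m(z)\,dz.
\end{equation}
If $H$ is a function of the configuration, let $H^z$ be its value after an electron is added at $z$. Relabelling the particles in Eq.~(\ref{gibbs}) gives the insertion identities \cite{nz}
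\begin{eqnarray}
\Big\langle H\sum_i t(x_i)\Big\rangle&=&\int t(z)\,m(z)\,\av{e^{-u(z)}H^z}\,dz,\label{ins}\\
n^{(k)}(y_1,\dots,y_k)&=&\prod_j m(y_j)\;e^{-\sum_{j<l}v(y_j,y_l)}\,\av{e^{-\sum_ju(y_j)}}.\label{nk}
\end{eqnarray}
In a fixed vessel $u$ is bounded below, and each $H$ used here grows at most exponentially with $N$, so the averages converge absolutely. By Eq.~(\ref{dh}), $u(x)=\sum_ia^m(x,x_i)+\int P^m(x,z)[u(z)-1]dz$. Combining this with Eq.~(\ref{ins}),
\begin{equation}
\av{u(x)H}=\int P^m(x,z)\,\big\langle e^{-u(z)}H^z+[u(z)-1]H\big\rangle\,dz.
\label{key}
\end{equation}

Let $\nu=\sum_lq_l\delta_{y_l}$ be a finite set of test charges with $q_l\ge0$. Write $u_\nu=\sum_lq_lu(y_l)$ and $v_\nu(x)=\sum_lq_lv(x,y_l)$, and define $a_\nu(x)$ like $v_\nu(x)$. Take $H=Fe^{-su_\nu}$, where $s\ge0$, $F>0$ and $F^z\ge F$. Then $H^z\ge He^{-sv_\nu(z)}$. Since $e^{-X}\ge1-X$, the quantity averaged on the right of Eq.~(\ref{key}) is at least $-sv_\nu(z)H$. Consequently
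\[
\frac{d}{ds}\ln\av{H}=-\frac{\av{u_\nu H}}{\av{H}}\le s\sum_{j,l}q_jq_l\,c(y_j,y_l),
\]
and integration from $s=0$ to $1$ yields
\begin{equation}
\av{Fe^{-u_\nu}}\le\av{F}\,\exp\Big[\frac12\sum_{j,l}q_jq_l\,c(y_j,y_l)\Big].
\label{gauss}
\end{equation}
Passing from an identity such as Eq.~(\ref{key}) to a differential inequality is a device of Stein's method \cite{chat}. For the two dimensional gas, exponential moment bounds have been obtained and used by other methods \cite{ber,ppt}. With $F=1$ and $c=v-a^m\le v$, Eqs.~(\ref{nk}) and (\ref{gauss}) give
\begin{equation}
n^{(k)}\le\big(e^{\epsilon/8\pi}/\epsilon\big)^k\le(2/\epsilon)^k.
\label{ruelle}
\end{equation}

Equation (\ref{gauss}) controls the negative values of $u$. The positive values have no exponential moment, because an electron may come close to $x$. We therefore split the potential as
\[
u=U+S,\qquad S(x)=\sum_{|x_i-x|<\eta}v(x,x_i).
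\]
We write $u_\pm=\max(\pm u,0)$, and likewise $U_+$, and introduce
\[
R(s)=e^{-s}-1+s\ge0.
\]
Fix $x$, take $F=e^{U(x)/\eta}$, and let $\av{\cdot}_F=\av{\,\cdot\,F}/\av{F}$. The ratio $F^z/F$ does not depend on the configuration. As $v/\eta\le1/4\pi$ beyond the distance $\eta$,
\[
1\le F^z/F\le\min\{2,\;1+2v(x,z)/\eta\}.
\]
Hence Eq.~(\ref{gauss}) applies, and $\av{e^{-qu(z)}}_F\le e^{\epsilon q^2/8\pi}$ for all $q\ge0$. It follows that
\[
\av{e^{-u(z)}}_F\le2,\qquad \av{R(-u_-(z))}_F\le3\epsilon,\qquad \av{S(z)}_F\le2\epsilon.
\]
The second bound uses $q=1/\eta$ and $R(-s)\le\eta^2e^{s/\eta}$ for $s\ge0$. The third uses Eq.~(\ref{ins}). On the positive axis $0\le R'\le1$, so $R(u)\le R(U_+)+S+R(-u_-)$. Equation (\ref{key}) with $H=F$, together with Eq.~(\ref{ker}), now gives
\[
\av{U(x)}_F\le\av{u(x)}_F\le\av{Y}_F+\frac{\eta}{\pi}+5\epsilon,\qquad Y=\int P^m(x,z)\,R(U_+(z))\,dz.
\]
By convexity $e^{Y/\eta}\ge F\,[1-(U(x)-Y)/\eta]$. We average this inequality, and apply Jensen's inequality to the measure $P^m(x,z)dz$, assigning the value zero to any missing mass. The result is
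\begin{equation}
\Big(1-\frac1\pi-5\eta\Big)\av{e^{U(x)/\eta}}\le\av{e^{Y/\eta}}\le\sup_z\av{e^{R(U_+(z))/\eta}}.
\end{equation}
For $s\ge\eta$ and $\eta\le1/2$ one has $s-R(s)=1-e^{-s}\ge\eta\ln2$, while $R(s)\le\eta$ for $0\le s\le\eta$. Thus $e^{R(U_+)/\eta}\le3+\frac12e^{U/\eta}$. The number $L=\sup_x\av{e^{U(x)/\eta}}$ is finite, because $U/\eta\le N/4\pi$. It obeys $(\frac12-\frac1\pi-5\eta)L\le3$, and so for small $\epsilon$
\begin{equation}
\sup_x\av{e^{U(x)/\eta}}\le C.
\label{upper}
\end{equation}

To collect these estimates, put $Z=1+(U_++u_-)/\eta$ and $\Theta=1+S/\eta$, so that
\begin{equation}
|u(x)|\le\eta\,Z(x)\,\Theta(x).
\label{size}
\end{equation}
By Eqs.~(\ref{gauss}) and (\ref{upper}), every fixed moment of $Z(x)$ and of $e^{u_-(x)}$ is universally bounded. Furthermore, for points at mutual distances of at least $2\eta$,
\begin{equation}
\Big\langle\prod_{j=1}^k\Theta(y_j)^{5/2}\Big\rangle\le C^k.
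\label{theta}
\end{equation}
Indeed, the product is at most $\prod_i[1+\tau(x_i)]$, where $\tau(z)=[1+\eta/(4\pi|z-y_j|)]^{5/2}-1$ in the disjoint balls $|z-y_j|<\eta$ and $\tau=0$ elsewhere. On expanding this product and using Eq.~(\ref{ruelle}), its average is at most $\exp(2\epsilon^{-1}\int\tau)$. Since $\int\tau\le Ck\eta^3$, Eq.~(\ref{theta}) follows.

From now on all test charges satisfy $0\le q_l\le1$, and there are never more than eleven of them. We have
\begin{equation}
R(u)\le u^2e^{u_-},\qquad |e^{-u_\nu}-1|\le\sum_l|u(y_l)|\,\exp\sum_ju_-(y_j).
\label{elem}
\end{equation}
Equations (\ref{size})--(\ref{elem}), the inequality $\Theta(x)\Theta(y)\le\Theta(x)^2+\Theta(y)^2$, and H\"older's inequality with exponents $5/4$ and $5$ show that $\av{R(u(x))}$ and $\av{u(x)(e^{-u_\nu}-1)}$ are $O(\epsilon)$. Equation (\ref{key}) with $H=1$ then gives $\av{u(x)}=O(\epsilon)$. Let $\av{\cdot}_\nu$ denote the normalized average with the extra weight $e^{-u_\nu}$. Using Jensen's inequality from below and Eq.~(\ref{gauss}) from above, we conclude that
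\begin{equation}
\ln\av{e^{-u_\nu}}=O(\epsilon),\qquad \av{u(x)}_\nu=O(\epsilon).
\label{apriori}
\end{equation}

High differences with respect to the test charges are much smaller. Let $\nu_0=\nu$, and let $\nu_1,\dots,\nu_4$ be single test charges at $z_1,\dots,z_4$. With $\nu_J=\sum_{j\in J}\nu_j$, define
\[
D=\sum_{J\subset\{0,\dots,4\}}(-1)^{5-|J|}\av{u(z_4)}_{\nu_J}.
\]
If the $z_j$ are at least $2\eta$ from each other and from the points of $\nu$, then
\begin{equation}
D=O(\epsilon^3).
\label{five}
\end{equation}
To prove this, put $w_j=e^{-u_{\nu_j}}-1$ and write
\[
D=\int_{[0,1]^5}ds\,\frac{\partial^5}{\partial s_0\cdots\partial s_4}\,
\frac{\av{u(z_4)\prod_j(1+s_jw_j)}}{\av{\prod_j(1+s_jw_j)}}.
\]
The denominator is a convex combination of the $\av{e^{-u_{\nu_J}}}$, so it exceeds $1/2$ by Eq.~(\ref{apriori}). Apart from powers of the denominator, each term of the derivative is a product of averages among which the six factors $u(z_4),w_0,\dots,w_4$ are distributed, each occurring once. The remaining factors $1+s_jw_j$ are positive and bounded by products of $e^{u_-}$. Consider an average containing $k$ of the six factors. By Eqs.~(\ref{size}) and (\ref{elem}) it is at most $\eta^k$ times a finite sum of averages of products of $Z$, $e^{u_-}$ and $\Theta$. In each product the $\Theta$ sit at the $z_j$ and at no more than one point of $\nu$, and none occurs more than twice. H\"older's inequality and Eq.~(\ref{theta}) therefore bound the average by $C\eta^k$. Every term is thus $O(\eta^6)$, which proves Eq.~(\ref{five}).

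We can now remove the supposition (\ref{pb}). This is an instance of the inverse problem of density functional theory \cite{ccl}, and a direct argument is short. Let $0\le n\le1/(2\epsilon)$ be any profile in $V$. For a continuous $\varphi$ with $|\varphi|\le\ln2$ on a closed ball containing $V$, take $m=ne^{-\varphi}$ and consider the map $\varphi\mapsto\ln\av{e^{-u}}$. It is continuous in the supremum norm, and by Eq.~(\ref{apriori}) it sends this convex set into itself. Its image is equicontinuous, because $u$ has a lower bound depending only on $V$, and $\av{|u(x)-u(y)|}\le3\epsilon^{-1}\int_V|v(x,z)-v(y,z)|dz$. Schauder's theorem gives a fixed point, at which $m\av{e^{-u}}=n$. Thus $n$ is the exact density for an activity $\zeta'$ of the form (\ref{pb}). Suppose it is also the density for a bounded activity $\zeta$. By Jensen's inequality, $n/\zeta$ and $n/\zeta'$ lie between $e^{-\int vn}$ and $1$ on their common support, so $\ln(\zeta/\zeta')$ is bounded there. The two relative entropies of the ensembles add up to the integral of $\ln(\zeta/\zeta')$ against the difference of their densities, which is zero. Hence the ensembles coincide, and all the above estimates apply to the ensemble (\ref{gibbs}).

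We turn to the hierarchy. By Eq.~(\ref{ins}), the electron density in the presence of the test charges $\nu$ is $ne^{-\omega_\nu}$, where
\[
\omega_\nu(x)=v_\nu(x)-\ln\av{e^{-u(x)}}_\nu+\ln\av{e^{-u(x)}}.
\]
In particular, Eq.~(\ref{nk}) shows that $\ln(1+\chi_{12})=-\omega_{\delta_{x_2}}(x_1)$. Regard $P$ as an integral operator. The part of the mean potential that linear screening misses is
\[
h_\nu(x)=\av{u(x)}_\nu-\av{u(x)}+(Pv_\nu)(x),
\]
where $Pv_\nu=v_\nu-a_\nu$. Kirkwood's charging formula \cite{kir}, $-\ln\av{e^{-u(x)}}_\nu=\int_0^1\av{u(x)}_{\nu+q\delta_x}dq$, gives
\begin{equation}
\omega_\nu(x)=a_\nu(x)+\int_0^1\big[h_{\nu+q\delta_x}(x)-h_{q\delta_x}(x)\big]dq.
\label{omega}
\end{equation}
The induced potential $\psi=\av{u}_\nu-\av{u}$ is the Coulomb potential of the density $n(e^{-\omega_\nu}-1)$. By Eq.~(\ref{dh}) it satisfies $\psi=P(e^{-\omega_\nu}-1+\psi)$, which is the same as $h_\nu=P[R(\omega_\nu)-\omega_\nu+a_\nu+h_\nu]$. Inserting Eq.~(\ref{omega}) and noting that $h_0=0$, we obtain the exact equation
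\begin{equation}
h_\nu=PR(\omega_\nu)-(\K h)_\nu,
\label{hier}
\end{equation}
where
\[
(\K h)_\nu(x)=\int dz\,P(x,z)\int_0^1dq\,\big[h_{\nu+q\delta_z}-h_\nu-h_{q\delta_z}+h_0\big](z).
\]
The operator $\K$ calls for one more test charge, increases a uniform bound by at most a factor of four, and annihilates any function that is affine in $\nu$. Iteration of Eq.~(\ref{hier}) gives
\begin{equation}
h=(1-\K+\K^2-\K^3)PR(\omega)+\K^4h.
\label{iter}
\end{equation}

Suppose that $h=O(\Delta)$, with $\Delta\le\epsilon$, for all sets of at most $Q+4$ charges, and let $\nu$ contain at most $Q$. The last term of Eq.~(\ref{iter}) is the integral of $D$ over the four added charges, with the weight $P(x,z_1)P(z_1,z_2)P(z_2,z_3)P(z_3,z_4)$. By Eqs.~(\ref{ker}) and (\ref{rad}), the positions excluded from Eq.~(\ref{five}) have total weight $O(\eta^2)$. There $D=O(\Delta)$, since $D$ is also the fivefold difference of $h$. Therefore $\K^4h=O(\epsilon^3+\epsilon\Delta)$. In the other terms $\omega_\nu=a_\nu+O(\Delta)$, so that $|R(\omega_\nu)-R(a_\nu)|\le C(a_\nu\Delta+\Delta^2)$, while $Pa_\nu=O(\epsilon)$. Hence
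\begin{equation}
h=(1-\K+\K^2-\K^3)f+O(\epsilon^3+\epsilon\Delta),\qquad f_\nu=PR(a_\nu).
\label{boot}
\end{equation}

For $s>0$, $R(s)/s$ increases, $R(s)/s^2$ decreases, and $R(s)\le\min(s,s^2)$. Thus $R(a_\nu(z))\le C\sum_lR(v(z,y_l))$, and Eq.~(\ref{rad}) gives
\begin{equation}
\int P(x,z)\,R(v(z,y))\,dz\le C\epsilon^2\ell,\qquad f=O(\epsilon^2\ell).
\label{log}
\end{equation}
We use Eq.~(\ref{boot}) twice. Equations (\ref{ker}) and (\ref{apriori}) allow $\Delta=\epsilon$ for eleven charges, and this yields $h=O(\epsilon^2\ell)$ for seven. Taking next $\Delta=\epsilon^2\ell$, the error in Eq.~(\ref{boot}) becomes $O(\epsilon^3\ell)$ for three charges.

It remains to evaluate $\K f$. Since $R(s+t)-R(s)-R(t)=(1-e^{-s})(1-e^{-t})$,
\[
(\K f)_\nu(x)=\iint dz\,dz'\,P(x,z)P(z,z')\int_0^1dq\,\big(1-e^{-qa(z,z')}\big)\big(1-e^{-a_\nu(z')}\big).
\]
Linearizing both brackets gives
\[
\lambda_\nu(x)=\frac12\iint dz\,dz'\,P(x,z)P(z,z')\,a(z,z')\,a_\nu(z').
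\]
To bound the difference we use, for $s,t\ge0$,
\[
0\le st-(1-e^{-s})(1-e^{-t})\le sR(t)+tR(s)\le2\min(s,t)\,[R(s)+R(t)].
\]
In $sR(t)+tR(s)$ we replace $a$ by $v$ and treat the charges of $\nu$ one at a time, at the cost of a constant. The triangle inequality gives $\min\{v(z,z'),v(z',y)\}\le2v(z,y)$. The integrands therefore differ by at most
\[
C\,P(x,z)P(z,z')\sum_lv(z,y_l)\big[R(v(z,z'))+R(v(z',y_l))\big].
\]
Integration over $z'$ by Eq.~(\ref{log}) and over $z$ by Eq.~(\ref{ker}) shows that $\K f=\lambda+O(\epsilon^3\ell)$. As $\lambda$ is linear in $\nu$, $\K\lambda=0$. Hence
\begin{equation}
h=f-\lambda+O(\epsilon^3\ell).
\end{equation}
We substitute this in Eq.~(\ref{omega}) and use
\[
s\int_0^1[R(t+qs)-R(qs)]\,dq=st-(1-e^{-s})(1-e^{-t}).
\]
For one or two test charges the result is
\begin{eqnarray}
\omega_\nu(x)&=&a_\nu(x)+\int dz\,n(z)\Big[a(x,z)a_\nu(z)-\big(1-e^{-a(x,z)}\big)\big(1-e^{-a_\nu(z)}\big)\Big]\nonumber\\
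&&-\lambda_\nu(x)+O(\epsilon^3\ell).
\label{final}
\end{eqnarray}

Write $a_{ij}=a(x_i,x_j)$ and $b_{ij}=1-e^{-a_{ij}}$. With $\nu=\delta_{x_2}$ we arrive at the main result. For $\epsilon\le\epsilon_0$, every vessel, every density profile and all distinct $x_1,x_2$ at which $n>0$,
\begin{eqnarray}
\ln(1+\chi_{12})&=&-a_{12}-\int dx_3\,n(3)\,\big(a_{13}a_{23}-b_{13}b_{23}\big)\nonumber\\
&&+\frac12\iint dx_3\,dx_4\,n(3)n(4)\,a_{13}\,a_{34}^2\,a_{42}+O\big(\epsilon^3\ln(1/\epsilon)\big).
\label{main}
\end{eqnarray}
Both integrals are $O(\epsilon^2\ell)$, by the bounds on $f$ and $\K f$. Next take $\nu=\delta_{x_2}+\delta_{x_3}$ in Eq.~(\ref{final}) and subtract the two expressions for a single charge. The terms linear in $\nu$ cancel, leaving
\begin{equation}
\frac{n^{(3)}(1,2,3)}{n(1)n(2)n(3)}=\prod_{1\le i<j\le3}(1+\chi_{ij})\,
\exp\Big[-\int dx_4\,n(4)\,b_{14}b_{24}b_{34}+O(\epsilon^3\ell)\Big].
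\label{triplet}
\end{equation}
Both formulas are independent of the unit of length.

Let us return to ordinary units and take $n=n_0+B\cos(p\cdot x)$ in $V$, with any $|B|\le n_0$ and any wave vector $p$. Put $k_D^2=4\pi An_0$, $\gamma=B/n_0$ and $r=|x_1-x_2|$. As $V$ increases to all space, $a$ decreases to the kernel of the infinite profile. The integrals in Eq.~(\ref{main}) converge with it, because $a\le v$ dominates them locally and Eq.~(\ref{ker}) makes their tails uniformly small. Thus Eq.~(\ref{main}) holds for every infinite volume limit point of $\chi_{12}$. The Feynman-Kac formula \cite{sim} gives
\[
a_{12}=4\pi A\int_0^\infty\frac{dt}{(4\pi t)^{3/2}}\,e^{-r^2/4t-k_D^2t}\;
\mathbb{E}\exp\Big[-\gamma k_D^2t\int_0^1\cos(p\cdot X_s)\,ds\Big].
\]
Here $X_s$ is a Brownian bridge with mean $x(s)=(1-s)x_1+sx_2$ and covariance $2t[\min(s,s')-ss']$ in each component. Expanding the last exponential and performing the Gaussian average and the $t$ integral in the standard way,
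\begin{equation}
a_{12}=A\sum_{j=0}^\infty\frac{(\gamma k_D^2/2)^j}{j!}\sum_{\sigma\in\{\pm1\}^j}\int_{[0,1]^j}ds\,
\cos\Big[\sum_i\sigma_i\,p\cdot x(s_i)\Big]\Big(\frac{\partial}{\partial M^2}\Big)^j\frac{e^{-Mr}}{r},
\label{series}
\end{equation}
where $M^2=k_D^2+p^2\sum_{i,l}\sigma_i\sigma_l[\min(s_i,s_l)-s_is_l]$. If the cosines and $e^{-r^2/4t}$ are replaced by one in the expanded path integral, the term of order $j\ge1$ is seen to be at most $Ak_Dc_j|\gamma|^j$ in magnitude. The numbers $c_j=\Gamma(j-\frac12)/(2\sqrt\pi\,j!)$ are the Taylor coefficients of $1-\sqrt{1-\gamma}$, and their sum is one. The series therefore converges uniformly in $p$, $x_1$ and $x_2$, up to full modulation $|B|=n_0$. Its first two terms are
\begin{equation}
-a_{12}=-A\frac{e^{-k_Dr}}{r}+\frac{A\gamma k_D^2}{2}\int_0^1\frac{e^{-Mr}}{M}\cos[p\cdot x(s)]\,ds+\cdots,
\label{first}
\end{equation}
with $M^2=k_D^2+p^2s(1-s)$ and a remainder of at most $Ak_D\gamma^2/2$.

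Replacing $M$ by $k_D$ and $x(s)$ by the midpoint gives the formula of Ref.~\cite{b19},
\[
\chi^{\rm B}_{12}=-A\frac{e^{-k_Dr}}{r}+\frac{A\gamma k_D}{2}e^{-k_Dr}\cos\frac{p\cdot(x_1+x_2)}{2}.
\]
The symmetry $s\to1-s$ lets us write the cosine in Eq.~(\ref{first}) as its midpoint value times $\cos[(s-\frac12)p\cdot(x_2-x_1)]$. The mean value theorem in $M^2$ and $1-\cos X\le X^2/2$ then show that the replacement changes the integral by at most $p^2(1+k_Dr+k_D^2r^2/2)e^{-k_Dr}/(12k_D^3)\le p^2/(12k_D^3)$. Therefore the exact correlation satisfies, at all separations,
\begin{equation}
\big|\ln(1+\chi_{12})-\chi^{\rm B}_{12}\big|\le Ak_D\Big(\frac{B^2}{2n_0^2}+\frac{|B|\,p^2}{24\,n_0k_D^2}\Big)+C\epsilon^2\ln(1/\epsilon).
\label{compare}
\end{equation}

The three terms on the right of Eq.~(\ref{compare}) are the costs of small amplitude, long wavelength and truncation of the hierarchy. Equation (\ref{series}) removes the first two, and Eq.~(\ref{main}) lowers the third by a power of $\epsilon$. The comparison also shows that $\chi^{\rm B}_{12}$ should be read as an approximation to $\ln(1+\chi_{12})$. It diverges at contact, whereas Eq.~(\ref{main}) gives $\chi_{12}\to-1$ and keeps a small relative error in $1+\chi_{12}$. The proof uses neither smoothness nor a lower bound on the density, so it also covers sharp interfaces, voids, disordered profiles and the neighbourhood of the wall.

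For constant density the terms of Eqs.~(\ref{main}) and (\ref{triplet}) have the structure known from the formal expansions \cite{abe,onr}. The contribution of this article is the proof that they describe the Gibbs state of an arbitrarily inhomogeneous plasma, with a uniform remainder. Equation (\ref{triplet}) also decides the status of the triplet function postulated in Eq.~(9) of Ref.~\cite{b23}, which amounts to adding $\int n(4)\chi_{14}\chi_{24}\chi_{34}\,dx_4$ to the product of the pair distributions. With $\chi=-b$ in that integral, the postulate is correct to $O(\epsilon^3\ell)$ when all separations are at least $1/\kappa$. At contact it gives a negative density, and the integral must enter multiplicatively, as in Eq.~(\ref{triplet}).

Finally, the limits of the result should be stated. It concerns the grand canonical ensemble, and corrections due to a fixed particle number are not treated. The constants $\epsilon_0$ and $C$ have not been evaluated. The error bound does not decay with the separation, so it does not determine the far tail of $\chi_{12}$ and does not replace the exponential clustering theorems for uniform systems \cite{bf,imb}.

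\end{document}
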